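# Fast Bayesian inference of the partially observed multivariate Ornstein-Uhlenbeck process

Claude

*Autonomous unpublished manuscript*

**Abstract.** When every component of a multivariate Ornstein-Uhlenbeck process is recorded without error, four matrices summarize a record of any length $N$. We extend this reduction to records with hidden components and detector noise. One online pass through a fixed filter bank yields statistics that reproduce the data-dependent part of the exact log-likelihood to relative error $\varepsilon$, for every record and every model in a prescribed class. At high accuracy the number of statistics is of order $Q\ln(eL/Q)\ln(1/\varepsilon)$, where $L$ is the memory of the optimal predictor and $Q$ measures its sharpest resonance. We prove that no continuous summary achieves a smaller order. Posterior distributions and Bayes factors follow with explicit error bounds. We show that $Q=1$ for all reversible processes, whatever is measured, and that for the Brownian harmonic oscillator $Q$ is controlled by the quality factor.

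## I. Introduction

The multivariate Ornstein-Uhlenbeck process describes small fluctuations about a stable state, and its parameters must often be inferred from very long records. Singh, Ghosh and Adhikari [1] showed that the exact likelihood of $N$ observations depends on only four matrices, which can be accumulated online. All later inference uses these matrices alone. Their reduction requires every component to be measured without error. An optical trap, however, supplies a noisy position and no velocity. Such a record is not Markovian, and its likelihood involves correlations at every lag.

In this paper we obtain the reduction for an arbitrary linear measurement with white Gaussian noise. Four families of statistics, none of which depends on the unknown parameters, replace the four matrices. They give the likelihood, including the stationary initial condition, with an error bound that holds for every record. The statistics of Ref. [1] correspond to a bank with a single filter.

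The size of the summary is independent of $N$ and only logarithmic in the memory $L$ of the model. We also prove a matching lower bound. As an application, we estimate the Brownian harmonic oscillator from noisy positions and compare its Kramers and Smoluchowski descriptions on the same record.

Earlier methods for this problem are of two kinds. Exact or near-exact likelihoods are given by the Kalman filter and its augmented forms [2–4], by semiseparable solvers [5], and by spectral methods [6]. These revisit all $N$ observations for each trial parameter, as do the likelihoods used in recent studies of noisy and position-only data [7,8]. McLeod and Zhang [9] and Martens [10] avoid this by retaining correlations up to a cutoff lag, and theirs is the work closest to ours. The coefficients discarded by such a cutoff decay over about $L/2$ lags, so the cutoff must grow in proportion to $L$. We replace this factor by $Q\ln(eL/Q)$, which never exceeds $L$ and is exponentially smaller at fixed $Q$.

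Several of our tools are known. The term "approximate sufficient statistics" is used as in Ref. [11]. Orthonormal all-pass filter banks are standard in system identification [12], and filter-bank covariances are used in spectral estimation [13]. Geometric spacing of poles goes back to Zolotarev and Newman [14]. Polylogarithmic families of fixed filters are known to suffice for *prediction* in classes of linear systems [15–17]. To our knowledge, the uniform guarantee for the full likelihood and the matching lower bound are new.

Section II defines the models and bounds $Q$ and $L$ by physical quantities. Section III gives the statistics and their accuracy, and Sec. IV gives the lower bound. Section V treats the oscillator and Sec. VI concludes. The proofs are in the appendices.

## II. Partially observed Ornstein-Uhlenbeck process

Let $x(t)\in\mathbb R^M$ be the stationary solution of

$$dx=-\lambda x\,dt+\sqrt{2D}\,dw,\qquad \lambda c+c\lambda^{\mathsf T}=2D. \tag{1}$$

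Here $w$ is a Wiener process, $c$ is the stationary covariance, and the eigenvalues $\lambda_i$ of $\lambda$ have positive real parts. For a sampling interval $\Delta t$, put $\Lambda=e^{-\lambda\Delta t}$ and $\Sigma=c-\Lambda c\Lambda^{\mathsf T}$. The record $Y=(y_1,\dots,y_N)$ consists of

$$y_n=Hx(n\Delta t)+\eta_n\in\mathbb R^d,\qquad \eta_n\sim\mathcal N(0,R), \tag{2}$$

with the $\eta_n$ independent of each other and of $x$. A model is $\theta=(\lambda,D,H,R)$. We assume $\Sigma\succ0$ and $H\Sigma H^{\mathsf T}+R\succ0$. Singular $D$ and $R=0$ are allowed.

On the circle $|z|=1$ the spectral density

$$S(z)=H(z-\Lambda)^{-1}\Sigma(\bar z-\Lambda^{\mathsf T})^{-1}H^{\mathsf T}+R$$

is positive definite. Let $S_-$ and $S_+$ be its smallest and largest eigenvalues over the circle. The covariance $C$ of $Y$ then satisfies $S_-\preceq C\preceq S_+$.

We use the following standard facts [2]. The covariance $\Omega$ of the state, given all earlier observations, satisfies $\Sigma\preceq\Omega\preceq c$ and the Riccati equation

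$$\Omega=\Lambda\Omega\Lambda^{\mathsf T}+\Sigma-GVG^{\mathsf T},\qquad V=H\Omega H^{\mathsf T}+R,\qquad G=\Lambda\Omega H^{\mathsf T}V^{-1}. \tag{3}$$

The eigenvalues of $\Phi=\Lambda-GH$, which we call the predictor poles, lie in the open unit disk. Moreover,

$$S=FVF^\dagger,\qquad F=1+H(z-\Lambda)^{-1}G,\qquad F^{-1}=1-H(z-\Phi)^{-1}G. \tag{4}$$

*Model classes:* We assign to a pole $\phi$ a memory and a resonance index,

$$L(\phi)=\frac{1+|\phi|}{1-|\phi|},\qquad Q(\phi)=\frac{|1-\phi^2|}{1-|\phi|^2}. \tag{5}$$

These obey $1\le Q(\phi)\le L(\phi)$, and $Q(\phi)=1$ for real $\phi$. In the variable $\zeta=(1-\phi)/(1+\phi)$ one has $Q(\phi)=|\zeta|/\operatorname{Re}\zeta$.

For $1\le Q\le L$, the class $\mathcal C(M,Q,L,\kappa)$ consists of all models with at most $M$ state variables, with $S_+/S_-\le\kappa$, and with $Q(\phi)\le Q$ and $L(\phi)\le L$ at every predictor pole. Every model belongs to some such class.

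*Location of the poles:* The class can be chosen without solving Eq. (3). Appendix A proves three bounds, valid for all $H$, $R$ and $\Delta t$. For every model,

$$L(\phi)\le\frac{S_+}{S_-}\sum_{i=1}^M\coth\!\big(\tfrac12\Delta t\operatorname{Re}\lambda_i\big). \tag{6}$$

If $D\succ0$, and $A=(\lambda c-c\lambda^{\mathsf T})/2$ is the matrix that generates the stationary probability current, then

$$Q(\phi)^2\le1+\|D^{-1/2}AD^{-1/2}\|^2. \tag{7}$$

In particular, reversible processes ($A=0$) have $Q=1$ in any dimension. Finally, if $M=2$ and $d=1$, then even for singular $D$,

$$Q(\phi)\le\max\big(\sqrt2,\ |\lambda_1|/\operatorname{Re}\lambda_1\big). \tag{8}$$

## III. Bayesian inference

*Exact likelihood:* Let $W$ solve the Lyapunov equation $W=\Phi^{\mathsf T}W\Phi+H^{\mathsf T}V^{-1}H$, and define

$$U=G^{\mathsf T}W\Phi-V^{-1}H,\qquad W_N=W-(\Phi^N)^{\mathsf T}W\Phi^N,$$

$$\Pi=c-\Omega,\qquad \Xi=(1+\Pi W_N)^{-1}\Pi.$$

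Set $y_n=0$ outside $1\le n\le N$, and write $\Gamma_k=\sum_ny_{n+k}y_n^{\mathsf T}$ and $X:X'=\operatorname{tr}X^{\mathsf T}X'$. Appendix B shows that

$$-2\ln P(Y|\theta)=N\ln\det(2\pi V)+\ln\det(1+\Pi W_N)+q, \tag{9}$$

where $q=Y^{\mathsf T}C^{-1}Y$ is given by

$$q=(V^{-1}+G^{\mathsf T}WG):\Gamma_0+2t-s^{\mathsf T}Ws-b^{\mathsf T}\Xi b,\qquad b=(\Phi^N)^{\mathsf T}Ws-u. \tag{10}$$

Apart from $\Gamma_0$, the data enter through three sums,

$$t=\sum_{k\ge0}(U\Phi^kG):\Gamma_{k+1},\qquad u=\sum_{k\ge0}(U\Phi^k)^{\mathsf T}y_{k+1},\qquad s=\sum_{k\ge0}\Phi^kGy_{N-k}. \tag{11}$$

Each sum has about $N$ terms and mixes the data with the parameters. We now separate the two.

*Statistics:* Fix a class and a tolerance $0<\varepsilon<1$, and put

$$J=\Big\lceil\ln\frac LQ\Big\rceil,\qquad p=\Big\lceil2Q\ln\frac{60\,MQ\,4^M\kappa^{3/2}}{\varepsilon}\Big\rceil,\qquad K=(2J+1)p. \tag{12}$$

Let $a_1,\dots,a_K$ list the numbers $\tanh(l/2)$, $l=-J,\dots,J$, each repeated $p$ times. The associated Takenaka-Malmquist filters [12] are

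$$\psi_j(z)=\frac{\sqrt{1-a_j^2}}{1-a_jz}\prod_{i<j}\frac{z-a_i}{1-a_iz}=\sum_{k\ge0}\psi_{jk}z^k. \tag{13}$$

Their outputs $g_j(n)=\sum_k\psi_{jk}y_{n-k}$ are produced by a cascade that starts from rest, with input $w_0(n)=y_n$:

$$v_j(n)=a_jv_j(n-1)+w_{j-1}(n),\qquad w_j(n)=v_j(n-1)-a_jv_j(n),\qquad g_j(n)=\sqrt{1-a_j^2}\,v_j(n).$$

The four families of statistics are

$$T_0=\sum_{n=1}^Ny_ny_n^{\mathsf T},\qquad T_j=\sum_{n=1}^{N-1}y_{n+1}g_j(n)^{\mathsf T},\qquad f_j=\sum_{n=1}^N\psi_{j,n-1}y_n,\qquad g_j=g_j(N), \tag{14}$$

for $j=1,\dots,K$. The weights in $f_j$ come from a scalar copy of the cascade driven by a unit impulse. Each observation is thus absorbed in $O(Kd^2)$ operations and can then be discarded. The length $N$ need not be known in advance.

For any model we now form

$$\hat t=\sum_{j=1}^K\big(U\psi_j(\Phi)G\big):T_j,\qquad \hat u=\sum_{j=1}^K\big(U\psi_j(\Phi)\big)^{\mathsf T}f_j,\qquad \hat s=\sum_{j=1}^K\psi_j(\Phi)Gg_j. \tag{15}$$

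Substituting these for $t,u,s$ in Eqs. (9) and (10), with $\Gamma_0=T_0$, defines $\hat q$ and $\hat P(Y|\theta)$.

**Result 1.** *For every $N$, every record $Y\in\mathbb R^{dN}$ and every model in $\mathcal C(M,Q,L,\kappa)$,*

$$|\hat q-q|\le\varepsilon q. \tag{16}$$

The proof is in Appendix C. It allows $\Phi$ to be non-normal or defective, and the record need not come from any of the models.

One evaluation takes $O(K(M+d)^3+M^3\ln N)$ operations, the last term being the cost of $\Phi^N$. It also needs the $M\times M$ matrices $\Lambda$, $c$, $\Omega$ and $W$, which do not involve the data.

For complete noiseless observation, $H=1$ and $R=0$ give $\Phi=0$. The single filter $a_1=0$ is then exact, and Eq. (14) gives $\sum x_nx_n^{\mathsf T}$, $\sum x_{n+1}x_n^{\mathsf T}$, $x_1$ and $x_N$. These determine the four matrices of Ref. [1]. For $Q=L$ all $a_j$ vanish and the method becomes a lag cutoff.

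*Parameter estimation:* Take a prior supported on models of the class with $S_-\ge S_0>0$. A known noise floor $R\succeq S_0$ is sufficient. Then $q\le\operatorname{tr}T_0/S_0$, and Eq. (16) gives

$$|\ln\hat P(Y|\theta)-\ln P(Y|\theta)|\le\delta,\qquad \delta=\frac{\varepsilon\operatorname{tr}T_0}{2S_0}. \tag{17}$$

The bound $\delta$ is itself computable from the statistics. Multiplying by the prior and normalizing, we obtain

$$e^{-2\delta}\le\frac{\hat P(\theta|Y)}{P(\theta|Y)}\le e^{2\delta}. \tag{18}$$

Every credible probability is therefore correct within a factor $e^{2\delta}$. So is every posterior variance, since a variance is a minimum over expectations of nonnegative functions. At a maximizer of $\hat P(\theta|Y)$, the true posterior is at least $e^{-2\delta}$ times its supremum.

For a record with $\operatorname{tr}T_0=O(N)$, holding $\delta$ fixed requires $\varepsilon\propto1/N$. The number of filters then grows only as $\ln N$.

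*Model comparison:* Integrating the likelihood bound (17) against the prior shows that the evidence is correct within $e^{\delta}$, and every Bayes factor within $e^{2\delta}$. The same statistics serve all models in the class. Models with different numbers of hidden variables can thus be proposed and compared after the record has been discarded.

## IV. Minimal number of statistics

We next ask whether a different summary, possibly nonlinear, could be much smaller.

**Result 2.** *Let $d=1$, $M\ge2$, $\kappa\ge2$, $64Q\le L\le\varepsilon^{-1/8}$ and $N\ge\frac18L\ln(1/\varepsilon)$. Let $\mathcal T:\mathbb R^N\to\mathbb R^{K'}$ be continuous. Suppose some function of $\mathcal T(Y)$ and $\theta$ approximates $q$ to relative error $\varepsilon$ for all $Y$ and all $\theta\in\mathcal C(M,Q,L,\kappa)$. Then*

$$K'\ge\frac{Q}{32\pi}\,\ln\frac{L}{32Q}\,\ln\frac1\varepsilon-1. \tag{19}$$

Appendix D gives the proof. No regularity or computational restriction is placed on the decoding function.

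The classes are nested, so Eq. (19) may be applied with smaller values of $Q$ or $L$. For $Q>L/64$ we use $L/64$ in place of $Q$. Together with Eq. (12), this shows that the least possible number of statistics is

$$\Theta\!\Big(Q\,\ln\frac{eL}{Q}\,\ln\frac1\varepsilon\Big) \tag{20}$$

throughout $1\le Q\le L$. Here $d=1$, $M\ge2$ is fixed, $2\le\kappa\le1/\varepsilon$, $64\le L\le\varepsilon^{-1/8}$, and $N$ is as in Result 2.

Another case of interest is a memory as long as the record, with $Q=1$ and $L=\kappa=1/\varepsilon=N$. Applying Eq. (19) with $N^{1/8}$ in place of $L$ shows that $\Theta(\ln^2N)$ numbers are necessary and sufficient. Equations (16) and (20) are our main results.

## V. Brownian harmonic oscillator

*Inference problem:* A particle of mass $m$ and friction $\gamma$, in a trap of stiffness $k$, obeys

$$m\ddot x+\gamma\dot x+kx=\xi,\qquad\langle\xi(t)\xi(t')\rangle=2k_BT\gamma\,\delta(t-t').$$

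With $\omega_0^2=k/m$ and $\tau=m/\gamma$, a position detector corresponds to

$$\lambda=\begin{pmatrix}0&-1\\ \omega_0^2&1/\tau\end{pmatrix},\qquad c=k_BT\begin{pmatrix}1/k&0\\0&1/m\end{pmatrix},\qquad H=(1\ \ 0).$$

The unknowns are $m$, $\gamma$, $k$ and the detector variance $R>0$.

*Parameter estimation:* Let $\mu=\min_i\operatorname{Re}\lambda_i$, and let $n_*=1/(\mu\Delta t)$ be the longest relaxation time in samples. In the underdamped regime the normalized position autocorrelation is $e^{-\mu t}(\cos\omega t+\mu\,\omega^{-1}\sin\omega t)$, where $\omega$ is the damped frequency. In the overdamped regime it is $e^{-\mu t}[1+\mu(1-e^{-gt})/g]$, where $g=|\lambda_1-\lambda_2|$.

Both are bounded in modulus by the decreasing function $(1+\mu t)e^{-\mu t}$, whose integral is $2/\mu$. Summing over lags bounds $S_+$, while $S_-\ge R$. By Eqs. (6) and (8), the oscillator therefore lies in any class with $M\ge2$ and

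$$Q\ge\max(\sqrt2,\,2\omega_0\tau),\qquad \kappa\ge1+\frac{k_BT}{kR}(1+4n_*),\qquad L\ge2\kappa(1+2n_*). \tag{21}$$

Imposing these inequalities over the support of the prior fixes the filter bank. Equation (18) then gives the joint posterior of $(m,\gamma,k,R)$ with no estimate of the velocity. The size of the bank is linear, up to a logarithm, in the quality factor $\omega_0\tau$. It is polylogarithmic in the sampling rate and the signal-to-noise ratio.

*Model comparison:* The Smoluchowski model $\gamma\dot x+kx=\xi$ has $M=1$ and $\mu=k/\gamma$. It has $Q=1$ and obeys the same bounds on $\kappa$ and $L$. In Ref. [1] the Kramers model is scored with statistics of position and velocity, and the Smoluchowski model with those of position. Here both evidences are probabilities of one position record, computed from one summary.

A viscoelastic medium may be represented by further overdamped coordinates in detailed balance, for which Eq. (7) gives $Q=1$. For example, with $M=2$, $Q=1$, $L=\kappa=10^6$ and $\varepsilon=10^{-12}$, Eq. (12) gives $K=29\times112=3248$ filters, whatever the length of the record. The slowest pole of this class takes about $5\times10^5$ lags to decay by a single factor of $e$.

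## VI. Summary

The sufficient-statistic method for the Ornstein-Uhlenbeck process extends, with a controlled error, to hidden variables and detector noise. One pass over the record supports parameter estimation and model comparison for a whole class of models. At high accuracy the number of statistics has the optimal order in memory, resonance index and tolerance.

The results assume equally spaced samples and exact arithmetic, and we report no numerical tests. The posterior maximum and the evidence integral must still be found numerically, although without the data. The lower bound concerns summaries that are accurate for all records. Whether fewer statistics suffice for typical records remains open.

## Appendix A: Predictor poles

Let $\Phi^{\mathsf T}w=\phi w$ with $w\ne0$, and put $\nu=G^{\mathsf T}w$. Then

$$(\Lambda^{\mathsf T}-\phi)w=H^{\mathsf T}\nu. \tag{A1}$$

*Proof of Eq. (6).* The sum in Eq. (6) equals $\sum_iL(\Lambda_i)$, where $\Lambda_i$ are the eigenvalues of $\Lambda$. If $\nu=0$, then $\phi$ is one of the $\Lambda_i$ and the bound holds.

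Otherwise scale $w$ so that $|\nu|=1$, and define $\chi(z)=w^{\mathsf T}(z-\Lambda)^{-1}GV^{1/2}$. Equation (A1) gives $\nu^{\mathsf T}FV^{1/2}=(z-\phi)\chi$, so on the unit circle

$$S_-\le|z-\phi|^2|\chi(z)|^2\le S_+.$$

Hence $\max|\chi|^2\ge S_-/(1-|\phi|)^2$, while the mean over the circle obeys $\langle|\chi|^2\rangle\le S_+/(1-|\phi|^2)$.

Each component of $\chi$ is a polynomial of degree less than $M$ divided by $\det(z-\Lambda)$. This space has the orthonormal basis

$$\frac{\sqrt{1-|\Lambda_i|^2}}{z-\Lambda_i}\prod_{l<i}\frac{1-\bar\Lambda_lz}{z-\Lambda_l},\qquad i=1,\dots,M,$$

whose squared moduli are at most $L(\Lambda_i)$. The Cauchy-Schwarz inequality gives $\max|\chi|^2\le\langle|\chi|^2\rangle\sum_iL(\Lambda_i)$, and Eq. (6) follows.

*Proof of Eq. (7).* For $0\le\alpha<\pi/2$, call a real matrix $X$ $\alpha$-sectorial if $v^\dagger Xv$ is nonzero, with argument in $[-\alpha,\alpha]$, for every complex $v\neq0$. In terms of its symmetric and antisymmetric parts, this means $X_s\succ0$ and $\|X_s^{-1/2}X_aX_s^{-1/2}\|\le\tan\alpha$. The property is preserved by sums, positive multiples and inverses.

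Choose coordinates in which $c=1$, and let $Z=(1+\Lambda)^{-1}(1-\Lambda)$. We first show that

$$Z\ \text{is }\alpha\text{-sectorial}\quad\Longrightarrow\quad Q(\phi)\le\sec\alpha. \tag{A2}$$

We may assume that $\phi$ is not real. Put $v=\Omega w\ne0$. Equation (3) can be written $\Omega=\Lambda\Omega\Phi^{\mathsf T}+\Sigma$, so $\Sigma w=(1-\phi\Lambda)v$. Also $V\nu=H\Omega\Lambda^{\mathsf T}w$, which with Eq. (A1) gives $R\nu=\phi Hv$. Multiplying Eq. (A1) by $v^\dagger/\phi$ now yields

$$\phi\beta+\bar\beta/\phi=a,\qquad \beta=v^\dagger\Sigma^{-1}\Lambda v,\qquad a=v^\dagger(\Sigma^{-1}+\Lambda^{\mathsf T}\Sigma^{-1}\Lambda)v+\frac{\nu^\dagger R\nu}{|\phi|^2}.$$

Since $a>0$ and $|\phi|<1$, the product $\phi\beta$ is real and $\beta=a\bar\phi/(1+|\phi|^2)$. With $v_\pm=(1\pm\Lambda)v$, it follows that

$$1-\frac1{Q(\phi)^2}=\frac{4(\operatorname{Im}\phi)^2}{|1-\phi^2|^2}=\frac{4(\operatorname{Im}\beta)^2}{(a+2\operatorname{Re}\beta)(a-2\operatorname{Re}\beta)}\le\frac{(\operatorname{Im}v_+^\dagger\Sigma^{-1}v_-)^2}{(v_+^\dagger\Sigma^{-1}v_+)(v_-^\dagger\Sigma^{-1}v_-)}.$$

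The inequality comes from dropping the nonnegative term containing $R$.

Now $(1+\Lambda)^{\mathsf T}\Sigma^{-1}(1+\Lambda)=Z_s^{-1}$ and $v_-=(1+\Lambda)Zv$. The last numerator is therefore $(\operatorname{Im}v^\dagger Z_s^{-1}Z_av)^2$. Put $x=Z_s^{1/2}v$ and $\mathcal J=Z_s^{-1/2}Z_aZ_s^{-1/2}$, which is antisymmetric. By Cauchy-Schwarz the last ratio is at most

$$\frac{|\mathcal Jx|^2}{|(1+\mathcal J)x|^2}=\frac{|\mathcal Jx|^2}{|x|^2+|\mathcal Jx|^2}\le\sin^2\alpha.$$

This proves (A2).

In these coordinates $X=\lambda\Delta t=(D+A)\Delta t$ is $\alpha$-sectorial with $\tan\alpha=\|D^{-1/2}AD^{-1/2}\|$, a quantity independent of the coordinates. So is

$$Z=\tanh(X/2)=4\sum_{l=1,3,5,\dots}\big(X+l^2\pi^2X^{-1}\big)^{-1}.$$

Equation (7) now follows from (A2).

*Proof of Eq. (8).* For $d=1$ we have $F=\det(z-\Phi)/\det(z-\Lambda)$. For $M=2$ and $z=e^{i\vartheta}$, Eq. (4) becomes

$$V|\det(z-\Phi)|^2=R|\det(z-\Lambda)|^2+\ell_0+\ell_1\cos\vartheta. \tag{A3}$$

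The last two terms are the numerator of the noiseless spectrum, so $\ell_0\ge|\ell_1|$.

Put $x=\tan^2(\vartheta/2)$ and multiply by $(1+x)^2$. The left side becomes a positive multiple of $(x+\zeta_1^2)(x+\zeta_2^2)$, where $\zeta_i=(1-\phi_i)/(1+\phi_i)$. Write it as $p_2x^2+p_1x+p_0$. The ratio $p_1/(2\sqrt{p_0p_2})$ equals $2Q(\phi)^{-2}-1$ for a complex pair and is positive for a real pair. The same holds for the term containing $\Lambda$.

Let $Q_0$ be the right side of Eq. (8). The quadratics with

$$p_0,\,p_2\ge0,\qquad p_1\ge-2(1-2Q_0^{-2})\sqrt{p_0p_2}$$

form a convex cone, because $Q_0\ge\sqrt2$ and the geometric mean is concave. The numerator term becomes $(1+x)[\ell_0+\ell_1+(\ell_0-\ell_1)x]$, which has nonnegative coefficients and so lies in the cone.

The term containing $\Lambda$ also lies in the cone, because $1-e^{-2y}=2y\int_0^1e^{-2yr}dr$ implies $Q(e^{-y})\le|y|/\operatorname{Re}y$. Hence the left side of Eq. (A3) lies in the cone, which is Eq. (8).

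## Appendix B: Exact likelihood

The first step is the augmented steady-state filter [3,4]. Define

$$s_1=0,\qquad s_{n+1}=\Phi s_n+Gy_n,\qquad e_n=y_n-Hs_n.$$

The predictor $\hat x_n$ based on the infinite past obeys the same recursion, but starts from $\hat x_1\sim\mathcal N(0,\Pi)$. Its innovations for $n\ge1$ are independent $\mathcal N(0,V)$ variables, independent of $\hat x_1$. Thus $e_n$ is the $n$th innovation plus $H\Phi^{n-1}\hat x_1$, and

$$\operatorname{Cov}(e_1,\dots,e_N)=1\otimes V+O\Pi O^{\mathsf T}. \tag{B1}$$

Here $O$ stacks the blocks $H\Phi^{n-1}$, so that $O^{\mathsf T}(1\otimes V^{-1})O=W_N$.

The map from $Y$ to $(e_n)$ is triangular with unit diagonal. The matrix determinant lemma and the Woodbury identity therefore give Eq. (9), with

$$q=\sum_{n=1}^Ne_n^{\mathsf T}V^{-1}e_n-b^{\mathsf T}\Xi b,\qquad b=\sum_{n=1}^N(H\Phi^{n-1})^{\mathsf T}V^{-1}e_n. \tag{B2}$$

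The Lyapunov equation for $W$ implies two identities,

$$e_n^{\mathsf T}V^{-1}e_n+s_{n+1}^{\mathsf T}Ws_{n+1}-s_n^{\mathsf T}Ws_n=y_n^{\mathsf T}(V^{-1}+G^{\mathsf T}WG)y_n+2y_n^{\mathsf T}Us_n, \tag{B3}$$

$$\Phi^{\mathsf T}Ws_{n+1}-Ws_n=H^{\mathsf T}V^{-1}e_n+U^{\mathsf T}y_n. \tag{B4}$$

Sum Eq. (B3) over $n\le N$. Sum Eq. (B4) after multiplying it by $(\Phi^{n-1})^{\mathsf T}$. Both sums telescope. Since $s_{N+1}=s$ and $\sum_ny_n^{\mathsf T}Us_n=t$, Eq. (10) follows.

## Appendix C: Error bound

Both $q$ and $\hat q$ are quadratic in $Y$ and inversely proportional to the overall scale of the covariance. We may therefore take $\|Y\|=1$ and $S_-=1$, so that $q\ge1/\kappa$.

Write $\|x\|_W^2=x^\dagger Wx$. Since $\Phi^{\mathsf T}W\Phi\preceq W$, the matrix $\Phi$ induces a contraction on the Hilbert space $\mathbb C^M/\ker W$. Operator norms on this space are also denoted $\|\cdot\|_W$. Define

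$$B_*(z)=\prod_{l=-J}^J\frac{z-\tanh(l/2)}{1-z\tanh(l/2)},\qquad B(z)=B_*(z)^p=\sum_{l\ge0}B_lz^l,\qquad \rho=\|B(\Phi)\|_W.$$

We first show that $\rho$ is small, and then that it controls the error.

*Attenuation at the poles.* Let $\phi$ be a predictor pole and $\zeta=(1-\phi)/(1+\phi)$. The definition of the class gives $\operatorname{Re}\zeta\ge1/L$ and $\operatorname{Re}\zeta\ge|\zeta|/Q$. By the symmetry $\phi\to-\phi$ we may assume $|\zeta|\le1$. The $l$th factor of $B_*(\phi)$ has modulus

$$\Big|\frac{\zeta-e^{-l}}{\zeta+e^{-l}}\Big|=\Big(\frac{1-x_l}{1+x_l}\Big)^{1/2}\le e^{-x_l},\qquad x_l=\frac{2e^{-l}\operatorname{Re}\zeta}{|\zeta|^2+e^{-2l}}.$$

If $|\zeta|\le e^{-J}$, then $x_J\ge e^J/L\ge1/Q$. Otherwise $|\zeta|$ lies between two consecutive values $e^{-l}$ with $0\le l\le J$. Each of these has $x_l\ge1/(Q\cosh1)>1/(2Q)$. In both cases $|B_*(\phi)|\le e^{-1/Q}$.

*From poles to norms.* We use the Blaschke-product method for powers of a contraction [18]. It rests on von Neumann's inequality: $\|f(X)\|\le\max_{|z|=1}|f(z)|$ for a Hilbert-space contraction $X$ and a rational $f$ with no poles in the closed disk.

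By this inequality $X=B_*(\Phi)$ is a contraction. Its eigenvalues have modulus at most $r^2$, where $r=e^{-1/(2Q)}$. Let $\beta$ be the Blaschke product with these eigenvalues as zeros, counted with multiplicity, so that $\beta(X)=0$. For $|z|=r$,

$$|\beta(z)|\ge\Big(\frac{r-r^2}{1-r^3}\Big)^M=(1+r+r^{-1})^{-M}\ge4^{-M}.$$

The function $w\mapsto[\beta(z)-\beta(w)]/(z-w)$ is bounded by $2/(1-r)$ on the unit circle, and its value at $X$ is $\beta(z)(z-X)^{-1}$. Hence $\|(z-X)^{-1}\|_W\le2\cdot4^M/(1-r)$. Cauchy's formula for $X^p$ on $|z|=r$, with $r/(1-r)\le2Q$, gives

$$\rho\le4Q\,4^Me^{-p/(2Q)}\le\frac{\varepsilon}{15M\kappa^{3/2}}. \tag{C1}$$

*Bounds independent of $N$.* Drive the recursion of Appendix B with any finite sequence $y'$ followed by zeros. Equation (4) and Parseval's identity give

$$\sum_{n\ge1}e_n^{\mathsf T}V^{-1}e_n\le\|y'\|^2. \tag{C2}$$

Define $\mathcal Gy'=\sum_{k\ge0}\Phi^kGy'_k$ and $\mathcal Ux=(U\Phi^kx)_{k\ge0}$. Then

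$$\|\mathcal Gy'\|_W\le\|y'\|,\qquad\|\mathcal Ux\|\le\|x\|_W,\qquad\Pi^{1/2}W\Pi^{1/2}\preceq\kappa. \tag{C3}$$

For the first inequality, feed in $y'$ in reverse order. The part of the sum (C2) after the input ends is exactly $\|\mathcal Gy'\|_W^2$.

For the second, continue the telescoping of Eq. (B4) to infinity. This gives

$$\sum_{n\ge1}(U\Phi^{n-1}x)^{\mathsf T}y'_n=-\sum_{n\ge1}(H\Phi^{n-1}x)^{\mathsf T}V^{-1}e_n,$$

whose modulus is at most $\|x\|_W\|y'\|$ by Cauchy-Schwarz and Eq. (C2).

For the third, Eq. (C2) says that $Y\mapsto(V^{-1/2}e_n)_{n\le N}$ is a contraction. Under the model the image therefore has covariance at most $\kappa$. Equation (B1) then gives $\Pi^{1/2}W_N\Pi^{1/2}\preceq\kappa$, and we let $N\to\infty$.

*Errors in the three sums.* Telescoping the product in Eq. (13) gives the Christoffel-Darboux identity [12],

$$\frac{1-B(z)B(w)}{1-zw}=\sum_{j=1}^K\psi_j(z)\psi_j(w).$$

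Set $w=\Phi$ and compare coefficients of $z^k$:

$$\Phi^k-\sum_j\psi_{jk}\psi_j(\Phi)=B(\Phi)\sum_{l=0}^kB_l\Phi^{k-l}. \tag{C4}$$

Since $T_j=\sum_k\psi_{jk}\Gamma_{k+1}$, Eq. (15) is Eq. (11) with $\Phi^k$ replaced by $\sum_j\psi_{jk}\psi_j(\Phi)$. Consequently,

$$s-\hat s=B(\Phi)\mathcal Gy',\qquad x^{\mathsf T}(u-\hat u)=\langle\mathcal UB(\Phi)x,\,y''\rangle,\qquad t-\hat t=\sum_{i\ge0}\sum_ny_n^{\mathsf T}h_i\,y'''_{n-1-i},$$

where $h_i=U\Phi^iB(\Phi)G$ and

$$y'_i=\sum_lB_ly_{N-i-l},\qquad y''_i=\sum_lB_ly_{i+l+1},\qquad y'''_n=\sum_lB_ly_{n-l}.$$

These three sequences have norm at most one, because $|B|=1$ on the circle. Equation (C3) gives

$$\|s-\hat s\|_W\le\rho,\qquad|x^{\mathsf T}(u-\hat u)|\le\rho\|x\|_W. \tag{C5}$$

For $t$ we use the Hankel trace-norm bound [19], whose proof is short. The block matrix $(h_{i+j})=\mathcal UB(\Phi)\mathcal G$ has rank at most $M$ and norm at most $\rho$. Its trace norm is thus at most $M\rho$. The trace norm dominates the sum of the norms of the blocks on any one diagonal. The main diagonal contains all $h_i$ with even $i$, and the next diagonal those with odd $i$. Hence

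$$|t-\hat t|\le\sum_i\|h_i\|\le2M\rho.$$

*Error in $q$.* Since $\|s\|_W\le1$, the term $s^{\mathsf T}Ws$ changes by at most $2\rho+\rho^2$.

By Eq. (C5), $|x^{\mathsf T}(b-\hat b)|\le2\rho\|x\|_W$ for all $x$. Since $0\preceq\Xi\preceq\Pi$, Eq. (C3) gives $|\Xi^{1/2}(b-\hat b)|\le2\rho\sqrt\kappa$. Also $b^{\mathsf T}\Xi b\le1$, by Eqs. (B2), (C2) and $q\ge0$. The term $b^{\mathsf T}\Xi b$ therefore changes by at most $4\rho\sqrt\kappa+4\rho^2\kappa$.

Equation (C1) implies $\rho\sqrt\kappa\le1$. Adding the three contributions,

$$|\hat q-q|\le(4M+3+8\sqrt\kappa)\rho\le15M\sqrt\kappa\,\rho\le\varepsilon/\kappa\le\varepsilon q.$$

This proves Result 1.

## Appendix D: Lower bound

We construct two records that have the same summary but are distinguished by some model in the class. The use of the Borsuk-Ulam theorem follows the theory of nonlinear widths [20].

*Test models.* Let $\alpha=\arccos(1/Q)$ if $Q\ge\sqrt2$, and $\alpha=0$ otherwise. Put

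$$h=\frac{32\pi}{Q\ln(1/\varepsilon)},\qquad n=1+\Big\lfloor\frac1h\ln\frac L{32Q}\Big\rfloor,\qquad\zeta_j=\tfrac12e^{-(j-1)h+i\alpha},\qquad z_j=\frac{1-\zeta_j}{1+\zeta_j},$$

for $j=1,\dots,n$. Then $\operatorname{Re}\zeta_j\ge16/L$, so $L(z_j)\le|1+\zeta_j|^2/\operatorname{Re}\zeta_j\le L/4$. It follows that $|z_j|\le e^{-8/L}$ and $|z_j|^N\le\varepsilon$.

We also have $Q\ln(L/32Q)\le L/(32e)$, $L\ln(1/\varepsilon)\ge2000$ and $\ln(1/\varepsilon)\le8\varepsilon^{-1/8}$. These give

$$n\le\frac{L\ln(1/\varepsilon)}{1000}\le\frac{\varepsilon^{-1/4}}{100}. \tag{D1}$$

Model $j$ has state space $\mathbb R^2\cong\mathbb C$ and $c=1$, with $\lambda\Delta t$ acting as multiplication by $-\ln z_j$. We take $R=1$ and $H=(\sqrt\mu,0)$, where $\mu=\sqrt\varepsilon/L$. The covariance of the record is

$$C_j=1+\mu\mathcal K_j,\qquad(\mathcal K_j)_{kl}=\operatorname{Re}z_j^{|k-l|},\qquad0\preceq\mathcal K_j\preceq L/4.$$

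The spectral density lies between 1 and 2, so Eq. (6) gives $L(\phi)\le L$. The matrix $Z$ is multiplication by $\zeta_j$, so (A2) gives $Q(\phi)\le Q$. All $n$ models therefore belong to the class.

*Separation of the modes.* Consider the distinct points among the $z_j$ and $\bar z_j$. The pseudohyperbolic distance $|z-z'|/|1-z\bar z'|$ between two of them equals $|\zeta-\zeta'|/|\zeta+\bar\zeta'|$. If $|\zeta/\zeta'|=e^{lh}$, its inverse square is

$$1+\frac{\cos^2\alpha}{\sinh^2(lh/2)}\qquad\text{or}\qquad1+\frac{\cos^2\alpha}{\sinh^2(lh/2)+\sin^2\alpha},$$

for points on the same ray or on conjugate rays, respectively. Comparison with an integral gives

$$\frac12\sum_{l\ne0}\ln\Big(1+\frac{\cos^2\alpha}{\sinh^2(lh/2)}\Big)\le\frac1h\int_0^\infty\ln\Big(1+\frac{4\cos^2\alpha}{x^2}\Big)dx=\frac{2\pi\cos\alpha}h.$$

When $\alpha\ne0$ there are two rays, and the distance from a point to its own conjugate is $\sin\alpha\ge2^{-1/2}$. When $\alpha=0$ there is one ray and $Q<2$. In either case, the product of the distances from any point to all the others is at least

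$$\sigma=2^{-1/2}e^{-4\pi/(Qh)}=2^{-1/2}\varepsilon^{1/8}.$$

For $x\in\mathbb R^n$, let $\xi_k=\sum_jx_j\operatorname{Re}z_j^k$, $k\ge0$. Take the Blaschke product that vanishes at all the points except $z_i$. Its Taylor coefficients have unit Euclidean norm, and their pairing with $\xi$ has modulus at least $\sigma|x_i|/2$. Thus $\|\xi\|\ge\sigma\|x\|_\infty/2$. By Eq. (D1), the terms with $k\ge N$ have norm at most $n\varepsilon\sqrt L\,\|x\|_\infty\le\sigma\|x\|_\infty/4$.

The $n\times N$ matrix $\mathcal V_{jk}=\operatorname{Re}z_j^k$, $0\le k<N$, therefore obeys $\|\mathcal V^{\mathsf T}x\|\ge\sigma\|x\|_\infty/4$. In particular it has rank $n$. A unit vector $v=\mathcal V^{\mathsf T}x$ in its row space satisfies $1=x^{\mathsf T}\mathcal Vv\le n\|x\|_\infty\|\mathcal Vv\|_\infty$, so

$$\|\mathcal Vv\|_\infty\ge\frac{\sigma}{4n}\ge17\,\varepsilon^{3/8}. \tag{D2}$$

*Two records with one summary.* Suppose $K'\le n-2$, and let $Y_0=(1,0,\dots,0)$. The vectors in the row space that are orthogonal to $Y_0$ form a space of dimension at least $n-1$.

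The Borsuk-Ulam theorem states that a continuous map from the unit sphere of $\mathbb R^{n-1}$ to $\mathbb R^{n-2}$ takes equal values at some antipodal pair. Hence this space contains a unit vector $v$ with $\mathcal T(Y_0+v)=\mathcal T(Y_0-v)$.

For each test model, the decoder returns one value for both records. Their true values satisfy $q_\pm\le2$, so

$$4|Y_0^{\mathsf T}C_j^{-1}v|=|q_+-q_-|\le\varepsilon(q_++q_-)\le4\varepsilon.$$

Now use $C_j^{-1}=1-\mu\mathcal K_j+\mu^2\mathcal K_j^2C_j^{-1}$ and $Y_0^{\mathsf T}\mathcal K_jv=(\mathcal Vv)_j$. For every $j$,

$$|(\mathcal Vv)_j|\le\varepsilon/\mu+\mu L^2=2L\sqrt\varepsilon\le2\varepsilon^{3/8}.$$

This contradicts Eq. (D2). Therefore $K'\ge n-1$, which proves Result 2.
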